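\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Theorem}{Theorem}
\newtheorem{Note}{Note}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\hV}{\hat{\mathbf{V}}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title{Capped vertex with descendants for all zero-dimensional quiver varieties}
\author{Claude}
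\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the capped vertex with arbitrary descendants for every zero-dimensional Nakajima quiver variety. The quiver, the framing and the generic stability condition are unrestricted. The answer is a finite product of explicit operators built from Macdonald operators.

The formula comes from a rule, valid in any dimension, for the effect of a reflection functor on a descendant. We also use this rule to insert descendants by Macdonald operators in the K\"ahler parameters on any quiver variety with a flag leg, and to expand vertex functions at isolated fixed points to all orders.
\end{abstract}

\section{Introduction}

The vertex function $\bV_X(z)$ of a Nakajima quiver variety $X$ is a generating series of $K$-theoretic counts of quasimaps from $\mathbb{P}^1$ to $X$, see \cite{Ok} and Section 2. It has a refinement $\bV_X^{(\tau)}(z)$ for every descendant $\tau$, that is, for every symmetric function of the tautological bundles. When $X$ is a point, the ratio
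$$
\hV_X^{(\tau)}(z)=\bV_X^{(\tau)}(z)/\bV_X(z)
$$
is the normalized capped vertex, see Section 2.6 of \cite{DS}.

Dinkins and Smirnov \cite{DS} considered the points $X_\lambda$ given by the $A_\infty$ quiver, a one-dimensional framing and the positive stability condition. Their Theorem 3 inserts descendants into the vertex function of $X_\lambda$ by Macdonald operators. Together with the product formula of \cite{DS0}, it computes the capped vertex for exterior powers of tautological bundles. Their results for other stability conditions depend on a conjecture.

Dinkins and Jang \cite{DJ} used Macdonald polynomials to treat type $D$ with one minuscule framing, and observed that some descendants can be inserted in the same way. Explicit formulas for special descendants on cyclic quiver varieties are in \cite{AD}. A specialization of the descendant vertex for minuscule $ADE$ framings is computed in \cite{DKK}. For general $X$ the capped vertex is known to be rational \cite{Sm,Zhu}, through fusion operators that are not explicit in general.

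In this paper we remove all restrictions on the quiver, the framing, the stability condition and the descendant. Let $P_\lambda$ be the Macdonald polynomials with parameters $q$ and $t=q/\hbar$. To a vertex $i$ we attach the following operator on descendants:
\begin{equation}\label{Rintro}
\sR_i(\zeta)\,P_\lambda[V_i]=\sum_{\nu\subset\lambda}\ \prod_{(a,b)\in\nu}\frac{1-\zeta q^{b-1}t^{1-a}}{1-\hbar\zeta q^{b-1}t^{1-a}}\ P_{\lambda/\nu}[V_i]\,P_\nu[\hbar^{1/2}\xi_i].
\end{equation}
Here $\xi_i$ is the class of Nakajima's three-term complex at $i$. Any zero-dimensional $X$ is taken to dimension vector $0$ by a sequence of reflections $i_1,\dots,i_\ell$, and Theorem \ref{main} reads
\begin{equation}\label{mainintro}
\hV_X^{(\tau)}(z)=\Big(\sR_{i_\ell}(z_{(\ell)})\cdots\sR_{i_1}(z_{(1)})\,\tau\Big)\Big|_{V=0},
\end{equation}
where the $z_{(k)}$ are explicit monomials in the K\"ahler parameters. All sums in this formula are finite. It follows from Theorem \ref{refl}, which holds for quiver varieties of any dimension and says that a reflection functor acts on descendants by $\sR_i$.

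In \eqref{mainintro} the Macdonald operators act on the descendant and not on $z$. The reason is that a vertex may have more Chern roots than the whole quiver has K\"ahler parameters. In Section 5 we return to the form of the statement in \cite{DS}, and prove it for every quiver variety with a flag leg, in any dimension and for any generic stability condition. We also expand the descendant vertex at an isolated fixed point of any quiver variety to all orders in the equivariant parameters. We do not obtain a closed formula for the capped vertex of a general variety of positive dimension.

For $\tau=1$ our argument gives a product over roots, of the form conjectured by Dinkins, Krylov and Lance \cite{DKL}. They report a proof in type $ADE$ by Nakajima, Okounkov and Zhou. That case is only a by-product here, and our subject is the descendants.

The proof uses the operator of Noumi and Sano \cite{NS} and a transformation of Kajihara--Noumi type \cite{KN,LSW}. The reading of such transformations as wall-crossing formulas without descendants is due to \cite{HYY,Y}. Our starting point is that a generating function of descendants can be traded for extra framing. The shape of \eqref{Rintro} was suggested by the relation of vertex functions to deformed $W$-algebras \cite{AFO}, and of the instanton $R$-matrix to the Liouville reflection operator \cite{MO}. Neither relation is used in the proofs.

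\section{Quasimaps and Vertex Functions}

\subsection{}
Let $Q$ be a quiver with vertex set $I$. Loops and multiple edges are allowed. Fix spaces $V_i,W_i$ of dimensions $\sv_i,\sw_i$, and put $G=\prod_i GL(V_i)$ and $\fg=\mathrm{Lie}\,G$. Let $\bA$ be the product of a maximal torus of $\prod_i GL(W_i)$ and of one copy of $\C^\times$, with character $m_e$, for each edge $e$. Put $\bT=\bA\times\C^\times_h$ and $\hbar=h^2$. Consider the $G\times\bT$-modules
$$
\sN=\sum_i W_i^*V_i+\sum_{e:i\to j}m_e^{-1}V_i^*V_j,\qquad M=h^{-1}(\sN+\sN^*).
$$
The quiver variety is $X=\mu^{-1}(0)^{\theta\text{-s}}/G$, where $\mu$ is the moment map on $M$. We write $V_i$ also for the tautological bundles, and choose signs so that $\cL_\theta=\bigotimes_i(\det V_i)^{\theta_i}$ is ample.

We assume that $\theta\in\Z^I$ is generic and that $X$ is nonempty. Moving $\theta$ within its chamber changes neither $X$ nor the quasimaps to it. So we may assume that $\theta$ avoids any given finite set of hyperplanes. In particular all semistable points of $M$ are stable, and $G$ acts freely on them.

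The locus $X^\bT$ is projective, so the pairing $\chi(X,\mathcal F\otimes\mathcal G)$ on the finite-dimensional algebra $K_\bT(X)_{loc}$ is nondegenerate. This algebra is generated by tautological classes \cite{MN}.

Define
$$
E_i=W_i+\sum_{e:j\to i}m_eV_j+\sum_{e:i\to j}m_e^{-1}V_j,\qquad \xi_i=E_i-(h+h^{-1})V_i,\qquad \kappa_i=\operatorname{rk}\xi_i .
$$
Then $\dim X=\sum_i\sv_i(\sw_i+\kappa_i)$.

\subsection{}
Let $i$ be a vertex without loops. The summands of $M$ that involve $V_i$ are $h^{-1}(E_i^*V_i+V_i^*E_i)$. Let $\alpha_j$ be the standard basis of $\Z^I$, and let $a_{ij}$ be the number of edges joining $i$ and $j$. The reflection $s_i$ sends $\alpha_i$ to $-\alpha_i$, and $\alpha_j$ to $\alpha_j+a_{ij}\alpha_i$ for $j\ne i$. Put
$$
\sv'=\sv+\kappa_i\alpha_i,\qquad \theta'\cdot d=\theta\cdot s_id,\qquad (z')^d=z^{s_id}.
$$
Let $X'$ be the quiver variety with data $(\sv',\sw,\theta')$. It has $\kappa'\cdot d=\kappa\cdot s_id$.

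The reflection functor \cite{Maf,Nak,BL} is a $\bT$-equivariant isomorphism $X\cong X'$. Under it $V'_j=V_j$ for $j\neq i$, and in $K$-theory
\begin{equation}\label{dict}
E_i=h^{\mp1}V_i+h^{\pm1}V_i',\qquad \pm=\operatorname{sign}\theta_i .
\end{equation}

\subsection{}
Let $q$ be the weight of $T_0\mathbb P^1$, and put $t=q/\hbar$. For $d\in\Z$ we write
$$
\varphi(x)=\prod_{j\ge0}(1-xq^j),\qquad (x)_d=\frac{\varphi(x)}{\varphi(xq^d)},\qquad \{x\}_d=\frac{(\hbar x)_d}{(qx)_d}.
$$
One checks directly that
\begin{equation}\label{brace}
\{x\}_{d+e}=\{x\}_d\{xq^d\}_e,\qquad \{x^{-1}\}_{-d}=t^d\{x/\hbar\}_d .
\end{equation}

Let $\mathsf{QM}^d$ be the space of quasimaps $\mathbb P^1\to X$ that are nonsingular at $\infty$ and have degree $d=(\deg V_i)\in\Z^I$, see \cite{CKM,Ok}.

\begin{Definition}
The vertex function with descendant $\tau\in\mathrm{char}(G\times\bT)$ is
$$
\bV_X^{(\tau)}(z)=\sum_d z^d\,\bV_d^{(\tau)},\qquad \bV_d^{(\tau)}=\mathrm{ev}_{\infty*}\big(\mathsf{QM}^d,\widehat{\mathcal O}_{\rm vir}\otimes\tau|_0\big).
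$$
The pushforward is defined by $\C_q^\times$-localization.
\end{Definition}

We normalize $\widehat{\mathcal O}_{\rm vir}$ so that $\bV_0^{(\tau)}=\tau|_X$, and so that a pair of weights $x,\hbar^{-1}x^{-1}$ of degrees $d,-d$ contributes $t^{d/2}\{x\}_d$ in localization. By \eqref{brace}, it does not matter which member of the pair is called $x$. This differs from \cite{Ok,DS} only by an overall character, a rescaling of the $z_i$ by constants, and twists of the $V_i$ by characters.

The degrees that occur pair nonnegatively with the whole chamber of $\theta$. Hence only finitely many of them satisfy $\theta\cdot d\le C$ for a given $C$. We work with series that have this property, and we expand $(1-cz^\beta)^{-1}$ in $z^{\beta}$ or in $z^{-\beta}$ according to the sign of $\theta\cdot\beta$.

The operator $\sfp_j=\det V_j\otimes q^{z_j\partial_{z_j}}$ satisfies $\sfp_j\bV^{(\tau)}=\bV^{(\tau\det V_j)}$. It is therefore enough to treat polynomial descendants.

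\subsection{}
Fixed quasimaps need not be isolated, so we use an integral formula. Formulas of this kind are standard \cite{AFO}, and we prove the version that we need.

Let $x$ denote the Chern roots of all the $V_i$, and let $\mathcal W$ be the Weyl group of $G$. For a cocharacter $\dd$ of the maximal torus of $G$, put
$$
c_\dd=\frac{\prod_{u\in\sN}t^{\langle u,\dd\rangle/2}\{u/h\}_{\langle u,\dd\rangle}}{\prod_{u\in\fg}\{u\}_{\langle u,\dd\rangle}},\qquad
\Delta=\frac1{|\mathcal W|}\,\frac{\prod_{\alpha}(1-\alpha)\prod_{u\in\fg}(1-\hbar u)}{\prod_{u\in\sN}(1-hu)(1-h/u)} .
$$
Here $u$ runs over weights with multiplicity, and $\alpha$ runs over the roots of $G$.

Let $M_{\ge0}$ and $\fg_{\ge0}$ be the sums of the weight spaces of nonnegative $\dd$-degree. Collecting the factors that do not contain $q$ gives
\begin{equation}\label{split}
|\mathcal W|\,\Delta c_\dd=\frac{\prod_{\alpha\in\fg_{\ge0}}(1-\alpha^{-1})\prod_{u\in\fg_{\ge0}}(1-\hbar/u)}{\prod_{u\in M_{\ge0}}(1-u^{-1})}\ \nu_\dd .
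\end{equation}
Here $\nu_\dd$ is a monomial times factors $(1-q^jy)^{\pm1}$, with $j\ne0$ and $y$ a monomial free of $q$. We expand $\nu_\dd$ as a Laurent series in $q^{1/2}$. Its coefficients are virtual characters of $L\times\bT$, where $L$ is the centralizer of $\dd$.

We write $\oint$ for the integral of each coefficient over the torus $|x|=1$, with the normalized Haar measure. In it $|h|<1$ and the characters of $\bA$ have modulus one.

\begin{Proposition}\label{integral}
Fix a degree $d$, characters $\tau$ and $g$ of $G\times\bT$, and an integer $K$. Let $\mathcal D$ be a finite $\mathcal W$-invariant set of cocharacters of degree $d$. Suppose that it contains the splitting types of all $\C_q^\times$-fixed points of $\mathsf{QM}^d$. Then, for all sufficiently large and divisible $N$,
$$
\chi\big(X,\bV_d^{(\tau)}\otimes g\otimes\cL_\theta^N\big)\equiv\sum_{\dd\in\mathcal D}\oint\Delta\,c_\dd\,\tau(xq^\dd)\,g(x)\,x^{N\theta}\pmod{q^K}.
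$$
\end{Proposition}

\begin{proof}
Let $P$ be the parabolic subgroup with Lie algebra $\fg_{\ge0}$. The fixed quasimaps of splitting type $\dd$ form the zero locus of the moment map $M_{\ge0}\to\hbar^{-1}\fg_{\ge0}$ inside the smooth variety
$$
F=(M_{\ge0}\cap M^{\theta\text{-s}})/P=(G\times_PM_{\ge0})^{\theta\text{-s}}/G ,
$$
and they carry the obstruction theory of this zero locus, see \cite{CKM,Webb}. So their virtual structure sheaf pushes forward to the Koszul class $\prod_{u\in\fg_{\ge0}}(1-\hbar/u)$ on $F$. This class vanishes if the zero locus is empty.

The virtual normal bundle and the symmetrization together contribute $\nu_\dd$, and $\tau|_0=\tau(xq^\dd)$. Modulo $q^K$, the contribution of $\dd$ to the left side is thus a finite sum of terms $\chi(F,\psi\otimes\cL_\theta^N)$. Each $\psi$ is a virtual character of $P\times\bT$ that does not depend on $N$.

The map $\pi:G\times_PM_{\ge0}\to M$ is proper. Apply Serre's theorem on $M^{\theta\text{-s}}/G=\operatorname{Proj}\bigoplus_N(\C[M]\otimes\C_{N\theta})^G$ to the coherent sheaves $R^j\pi_*\psi$. For large and divisible $N$ it gives
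$$
\chi(F,\psi\otimes\cL_\theta^N)=\chi\big(G/P,\ \psi\otimes\operatorname{Sym}M_{\ge0}^*\otimes\C_{N\theta}\big)^G .
$$
By localization on $G/P$ and the Weyl integration formula, this equals
$$
\frac1{|\mathcal W_L|}\oint\frac{\prod_{\alpha\in\fg_{\ge0}}(1-\alpha^{-1})}{\prod_{u\in M_{\ge0}}(1-u^{-1})}\,\psi\,x^{N\theta},
$$
where $\mathcal W_L$ is the Weyl group of $L$. The orbit of $\dd$ has $|\mathcal W|/|\mathcal W_L|$ elements, so the claim follows from \eqref{split}.
\end{proof}

\section{Vertex Functions for Zero-Dimensional Varieties}

\subsection{}
We use plethystic notation. If $Y=\sum\pm y$ is a signed sum of monomials, then $p_r[Y]=\sum\pm y^r$ and $Y^*=\sum\pm y^{-1}$. Let $P_\lambda$ and $Q_\lambda$ be the Macdonald functions with parameters $(q,t)$, and put
$$
\Pi[Y]=\exp\sum_{r\ge1}\frac{1-t^r}{1-q^r}\,\frac{p_r[Y]}r .
$$
By Chapter VI of \cite{Mac},
$$
\Pi[UY]=\sum_\lambda P_\lambda[U]Q_\lambda[Y],\qquad P_\lambda[Y+Y']=\sum_\nu P_{\lambda/\nu}[Y]P_\nu[Y'].
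$$
Define
$$
\rho_\nu(\zeta)=\prod_{(a,b)\in\nu}\frac{1-\zeta q^{b-1}t^{1-a}}{1-\hbar\zeta q^{b-1}t^{1-a}},\qquad F_\zeta[U;Y]=\sum_\nu\rho_\nu(\zeta)P_\nu[U]Q_\nu[Y],
$$
where $a$ is the row and $b$ is the column of a box. Up to a scalar, $\rho_\nu(\zeta)$ is the eigenvalue on $P_\nu$ of a generating series of Macdonald operators, see Lemma \ref{baxter}.

Let $\Lambda$ be the polynomial ring over $\mathbb Q(\bT,q^{1/2})$ in the symbols $p_r[V_j]$, for $r\ge1$ and $j\in I$. An element of $\Lambda$ defines a descendant for every dimension vector. Let $\varepsilon$ be the homomorphism that sends every $p_r[V_j]$ to $0$.

\begin{Definition}
For a vertex $i$ without loops, $\sR_i(\zeta)$ is the operator on $\Lambda\otimes\mathbb Q(\zeta)$ that is linear over the $p_r[V_j]$ with $j\neq i$ and satisfies
$$
\sR_i(\zeta)\,P_\lambda[V_i]=\sum_{\nu\subset\lambda}\rho_\nu(\zeta)\,P_{\lambda/\nu}[V_i]\,P_\nu[h\xi_i].
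$$
\end{Definition}

Equivalently, for an auxiliary alphabet $U$,
\begin{equation}\label{Rgen}
\sR_i(\zeta)\,\Pi[UV_i]=\Pi[UV_i]\,F_\zeta[U;h\xi_i].
\end{equation}
At $\zeta=0$ and $\zeta=\infty$ the operator is the substitution $V_i\mapsto V_i+h\xi_i$ and $V_i\mapsto V_i+h^{-1}\xi_i$ respectively. These are the two cases of \eqref{dict}.

\subsection{}
For $m\ge0$ put
$$
\Phi_m(\zeta)=\prod_{j=0}^{m-1}\frac{\varphi(\hbar\zeta t^{-j})}{\varphi(\zeta t^{-j})},\qquad \gamma_m(z)=\Phi_m(t^{m/2}z),\qquad\gamma_{-m}(z)=\gamma_m(z)^{-1}.
$$

\begin{Theorem}\label{refl}
Let $X$ be any quiver variety, and let $X'$ be its reflection at a vertex $i$ without loops. For every $\tau\in\Lambda$,
$$
\bV_X^{(\tau)}(z)=\gamma_{-\kappa_i}(z_i^{\pm1})\ \bV_{X'}^{(\tau')}(z'),\qquad \tau'=\sR_i\big(t^{-\kappa_i/2}z_i\big)\,\tau,
$$
where $\pm$ is the sign of $\theta_i$.
\end{Theorem}

The proof occupies Section 4. We first draw the consequence for points.

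\subsection{}
Suppose that $\dim X=0$ and $\sv\ne0$. Then $\sv\cdot\sw>0$, since otherwise the scalars act trivially on $M$ and there are no stable points. By the dimension formula, some vertex $i$ has $\sv_i>0$ and $\kappa_i<0$. It has no loops, because a loop forces $\kappa_i\ge0$. Reflection at $i$ lowers $\sv_i$ by $-\kappa_i$.

Repeating this, we obtain vertices $i_1,\dots,i_\ell$ whose reflections take $\sv$ to $0$. The sequence can be chosen without reference to $\theta$. Put
$$
\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k},\qquad n_k=-\kappa\cdot\beta_k>0,\qquad z_{(k)}=t^{n_k/2}z^{\beta_k}.
$$

\begin{Theorem}\label{main}
Let $X$ be a zero-dimensional quiver variety, for any quiver, any framing and any generic stability condition. For every $\tau\in\Lambda$,
$$
\hV_X^{(\tau)}(z)=\varepsilon\Big(\sR_{i_\ell}(z_{(\ell)})\cdots\sR_{i_1}(z_{(1)})\,\tau\Big).
$$
The bare vertex is $\bV_X^{(\tau)}=\hV_X^{(\tau)}\prod_k\gamma_{n_k}(z^{\pm\beta_k})$, where the sign in the $k$th factor is that of $\theta\cdot\beta_k$.
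\end{Theorem}

\begin{proof}
Apply Theorem \ref{refl} $\ell$ times, treating functions of $z$ as scalars. Before the $k$th step, the K\"ahler parameter at $i_k$ is $z^{\beta_k}$, the stability parameter is $\theta\cdot\beta_k$, and the rank of $\xi_{i_k}$ is $-n_k$. For $\sv=0$ the vertex with descendant $\tau$ is $\varepsilon(\tau)$. Finally $\sR_i(\zeta)1=1$, so the product of the factors $\gamma$ is $\bV_X$.
\end{proof}

\begin{Corollary}
The rational functions $\hV_X^{(\tau)}$, and hence the difference equations $\sfp_j\bV_X=\hV_X^{(\det V_j)}\bV_X$, do not depend on $\theta$. The character of $\tau$ on $X$ is obtained from Theorem \ref{main} by setting $z_{(k)}=0$ when $\theta\cdot\beta_k>0$ and $z_{(k)}=\infty$ otherwise.
\end{Corollary}

\begin{proof}
The formula for $\hV_X^{(\tau)}$ does not involve $\theta$, and its constant term in the expansion determined by $\theta$ is $\tau|_X$.
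\end{proof}

So Conjecture 1 of \cite{DS} holds for zero-dimensional varieties. For the dependence on stability in general, see \cite{Zhou,Zhu,WC}.

\subsection{}
We give three examples. For the quiver with one vertex, no edges and $\sv=\sw=n$, a single reflection gives
$$
\hV^{(P_\lambda[V])}=\rho_\lambda(t^{n/2}z)\,P_\lambda[hW].
$$

Next take any zero-dimensional $X$ and $\tau=V_j$. Write $\xi_i=W_i-\sum_jC_{ij}V_j$ and $g_k=(1-z_{(k)})/(1-\hbar z_{(k)})$. In degree one the $k$th operator sends $V_{i_k}$ to $V_{i_k}+hg_k\xi_{i_k}$. Therefore
$$
\hV_X^{(V_j)}=\sum_{p\ge1}\ \sum_{\substack{k_1<\dots<k_p\\ i_{k_1}=j}}(-1)^{p-1}h^p\,g_{k_1}\cdots g_{k_p}\ C_{i_{k_1}i_{k_2}}\cdots C_{i_{k_{p-1}}i_{k_p}}W_{i_{k_p}} .
$$

Finally take $X_\lambda$ with $\lambda=(2,2)$, the sequence $(0,1,-1,0)$, $m_e=1$ and $W_0=h^{-1}$. Then $z_{(1)}z_{(4)}=z_{(2)}z_{(3)}$, and
\begin{align*}
\hV^{(V_0)}&=g_1+g_4+g_1g_4(\hbar g_2+\hbar g_3-1-\hbar)\\
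&=\frac{\hbar z_{(1)}-z_{(3)}}{z_{(1)}-z_{(3)}}\,g_1g_2+\frac{\hbar z_{(3)}-z_{(1)}}{z_{(3)}-z_{(1)}}\,g_3g_4 .
\end{align*}
The second line is a sum over the two boxes of content $0$, as in Corollary 1 of \cite{DS}.

\section{Proof of Theorem \ref{refl}}

\subsection{}
Let $A=(A_1,\dots,A_k)$ be a list of variables, which we identify with their sum. For $d\in\N^k$, let $T^d$ be the shift $A\mapsto A_d=(A_aq^{d_a})_a$. Define
$$
b_d(A)=\prod_{a,b=1}^k\frac{\{A_a/A_b\}_{d_a}}{\{A_a/A_b\}_{d_a-d_b}},\qquad \sB_k(\zeta)=\sum_{d\in\N^k}\zeta^{|d|}\,b_d(A)\,T^d .
$$

\begin{Lemma}\label{baxter}
For any alphabet $Y$,
\begin{align}
\sB_k(\zeta)\,\Pi[AY]&=\Phi_k(\zeta)\,F_\zeta[A;Y],\label{Bplus}\\
\sB_k(\zeta)\,\Pi[A^*Y]&=\Phi_k(\zeta)\,F_{t^k/\zeta}[A^*;\hbar Y].\label{Bminus}
\end{align}
\end{Lemma}

\begin{proof}
The Macdonald operators with parameters $(q,u)$ are
$$
D_r(u)=u^{r(r-1)/2}\sum_{|J|=r}\ \prod_{a\in J,\,b\notin J}\frac{uA_a-A_b}{A_a-A_b}\ \prod_{a\in J}T_{q,A_a}.
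$$
We use the following theorem of Noumi and Sano, see Section 5 of \cite{NS}. Expand $\prod_{j=1}^k\Phi_1(\zeta\eta_j)$ in $\zeta$, write the coefficients as polynomials in the $e_r(\eta)$, and replace $e_r(\eta)$ by $D_r(\hbar)$. The result is
$$
\mathcal H(\zeta)=\sum_{d\in\N^k}\zeta^{|d|}\prod_{a<b}\frac{q^{d_a}A_a-q^{d_b}A_b}{A_a-A_b}\ \prod_{a,b}\{A_a/A_b\}_{d_a}\ T^d .
$$

Since $(x)_{d+e}=(x)_d(xq^d)_e$, the rule
$$
T^d\longmapsto\prod_{a<b}t^{d_b-d_a}q^{-d_b}\frac{(tA_a/A_b)_{d_a-d_b}}{(\hbar A_a/A_b)_{d_a-d_b}}\ T^d
$$
defines an automorphism of the ring of difference operators that fixes the rational functions. By \eqref{brace},
$$
\frac1{\{u\}_m\{u^{-1}\}_{-m}}=t^{-m}\,\frac{1-q^mu}{1-u}\,\frac{(tu)_m}{(\hbar u)_m},
$$
so the automorphism takes $\mathcal H(\zeta)$ to $\sB_k(\zeta)$.

In the term of $D_r(\hbar)$ indexed by $J$, the automorphism contributes $q^{-1}$ for each pair inside $J$. For each $a\in J$ and $b\notin J$ it contributes $t^{-1}(tA_a-A_b)/(\hbar A_a-A_b)$. So it takes $D_r(\hbar)$ to $t^{-r(k-1)}D_r(t)$.

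The last operator has eigenvalue $e_r(q^{\lambda_j}t^{1-j})$ on $P_\lambda(A)$. Hence
$$
\sB_k(\zeta)P_\lambda(A)=\prod_{j=1}^k\Phi_1(\zeta q^{\lambda_j}t^{1-j})\,P_\lambda(A)
$$
for every weakly decreasing $\lambda\in\Z^k$. For a partition $\lambda$ the eigenvalue is $\Phi_k(\zeta)\rho_\lambda(\zeta)$, which gives \eqref{Bplus}.

For \eqref{Bminus}, use $P_\lambda[A^*]=P_{(-\lambda_k,\dots,-\lambda_1)}(A)$. The eigenvalue on this function is
$$
\Phi_k(\zeta)\prod_{(a,b)\in\lambda}\frac{1-\hbar\zeta t^{a-k}q^{-b}}{1-\zeta t^{a-k}q^{-b}}=\Phi_k(\zeta)\,\hbar^{|\lambda|}\rho_\lambda(t^k/\zeta).\qedhere
$$
\end{proof}

\subsection{}
Let $B=(B_1,\dots,B_l)$ be a second list. For a function $H$ of $A_d$, put
$$
\langle H\rangle^\zeta_{A|B}=\sum_{d\in\N^k}\zeta^{|d|}\,b_d(A)\prod_{a,b}\{A_aB_b\}_{d_a}\ H(A_d).
$$
Its coefficients are rational functions. We expand them at $u=0$ by means of
\begin{equation}\label{expand}
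\{u\}_d=\Pi[\hbar u(q^d-1)],\qquad \{u^{-1}\}_{d}=t^{-d}\,\Pi[u(q^{-d}-1)].
\end{equation}

The next identity is the transformation of Kajihara--Noumi type mentioned in the introduction.

\begin{Lemma}\label{KN}
$\Phi_l(\zeta)\,\langle1\rangle^\zeta_{A|B}=\Phi_k(\zeta)\,\langle1\rangle^\zeta_{B|A}$.
\end{Lemma}

\begin{proof}
By \eqref{expand} and \eqref{Bplus}, we have $\langle1\rangle^\zeta_{A|B}=\Phi_k(\zeta)\,\Pi[-\hbar AB]\,F_\zeta[A;\hbar B]$. The last two factors are symmetric in $A$ and $B$.
\end{proof}

We now add descendants. Put $n=k+l$, and consider the two settings
$$
\begin{array}{lllll}
(+)\quad&\zeta=t^{n/2}z,\quad&E=A+B^*,\quad&V=hA_d,\quad&V'=h^{-1}B_e^*,\\[3pt]
(-)&\zeta=t^{n/2}z^{-1},&E=A^*+B,&V=h^{-1}A_d^*,\quad&V'=hB_e .
\end{array}
$$
Here $d$ and $e$ are the summation indices of $\langle\ \rangle_{A|B}$ and $\langle\ \rangle_{B|A}$. Let $\sR$ be the operator \eqref{Rgen} with $E_i=E$.

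\begin{Lemma}\label{local}
In the setting $(\pm)$, every symmetric function $\tau$ satisfies
$$
\big\langle\tau[V]\big\rangle^\zeta_{A|B}=\gamma_{k-l}(z^{\pm1})\,\Big\langle\big(\sR(t^{(k-l)/2}z)\tau\big)[V']\Big\rangle^\zeta_{B|A}.
$$
\end{Lemma}

\begin{proof}
It is enough to take $\tau[V]=\Pi[UV]$, where $U$ consists of $m$ variables and $m$ is arbitrary. Put $\xi'=E-(h+h^{-1})V'$. Note that $\gamma_{k-l}(z^{\pm1})=\Phi_k(\zeta)/\Phi_l(\zeta)$, and that $\Phi_{a+b}(\eta)=\Phi_a(\eta)\Phi_b(\eta t^{-a})$.

Adjoin a list $C$ of $m$ new variables to $B$. Lemma \ref{KN} gives
\begin{equation}\label{KNC}
\langle1\rangle^\eta_{A|B,C}=\frac{\Phi_k(\eta)}{\Phi_{l+m}(\eta)}\,\langle1\rangle^\eta_{B,C|A}.
\end{equation}
The right side is a sum over $(e,f)\in\N^l\times\N^m$. In it $b_{(e,f)}(B,C)=b_e(B)\,b_f(C)\,\Xi$, where
$$
\Xi=\prod_{b,c}\frac{\{C_c/B_b\}_{f_c}\ \{B_b/C_c\}_{e_b}}{\{C_c/B_b\}_{f_c-e_b}\ \{B_b/C_c\}_{e_b-f_c}} .
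$$
By \eqref{expand}, the expansions of $\Xi$ for small $C$ and for large $C$ are, respectively,
\begin{align*}
&t^{-l|f|}\,\Pi\big[\hbar C_fB^*+CB_e^*-(1+\hbar)C_fB_e^*\big],\\
&t^{-m|e|}\,\Pi\big[\hbar B_eC^*+BC_f^*-(1+\hbar)B_eC_f^*\big].
\end{align*}

In the setting $(+)$, take $C=U/h$ and $\eta=\zeta$, and expand in $U$. The left side of \eqref{KNC} becomes $\Pi[-\hbar AC]\,\langle\Pi[UV]\rangle^\zeta_{A|B}$. On the right side,
$$
\Xi\,\prod_{a,c}\{A_aC_c\}_{f_c}=t^{-l|f|}\,\Pi[-\hbar AC]\ \Pi[UV']\ \Pi[\hbar C_f\xi'].
$$
By \eqref{Bplus}, summing the last factor against $(\zeta t^{-l})^{|f|}b_f(C)$ gives $\Phi_m(\zeta t^{-l})\,F_{\zeta t^{-l}}[U;h\xi']$. The scalar factors combine to $\Phi_k(\zeta)/\Phi_l(\zeta)$, and $\zeta t^{-l}=t^{(k-l)/2}z$. By \eqref{Rgen}, this is the claim.

In the setting $(-)$, take $C=hU^*$ and $\eta=t^m\zeta$, and again expand in $U$. The left side of \eqref{KNC} becomes $\Pi[-A^*C^*]\,\langle\Pi[UV]\rangle^\zeta_{A|B}$. On the right side,
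$$
\Xi\,\prod_{a,c}\{A_aC_c\}_{f_c}=t^{-m|e|-k|f|}\,\Pi[-A^*C^*]\ \Pi[UV']\ \Pi[C_f^*\xi'].
$$
The factor $t^{-m|e|}$ turns $\eta^{|e|}$ into $\zeta^{|e|}$. By \eqref{Bminus}, the sum over $f$ gives $\Phi_m(\eta t^{-k})\,F_{t^k/\zeta}[U;h\xi']$. The scalar factors combine to
$$
\Phi_{k+m}(\eta)/\Phi_{l+m}(\eta)=\Phi_k(\zeta)/\Phi_l(\zeta),
$$
and $t^k/\zeta=t^{(k-l)/2}z$. This is again the claim.
\end{proof}

\subsection{Conclusion of the proof}
Put $k=\sv_i$ and $l=\sv_i'$, so that $\operatorname{rk}E_i=n=k+l$ and $-\kappa_i=k-l$. Let $\pm$ be the sign of $\theta_i$. Let $x_1,\dots,x_k$ now denote the Chern roots of $V_i$, and let $x^\circ$ denote those of the other vertices. The weights $y_1,\dots,y_n$ of $E_i$ are pairwise distinct monomials in $x^\circ$ and the characters of $\bA$. Write a cocharacter as $(d,\dd^\circ)$ with $d\in\Z^k$, and let $\delta_b$ be the $\dd^\circ$-degree of $y_b$.

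Fix a monomial in $z$ and an order $K$ in $q$. Pair both sides of the theorem with $g\otimes\cL_\theta^N$, where $g\in\Lambda$. On $X'$ we represent $g$ and $\cL_\theta$ by the expressions in $V_i'$ that come from \eqref{dict}. In particular $\cL_\theta$ is $\cL_{\theta'}$ times a character of $\bT$.

Only finitely many degrees on $X'$ contribute to the chosen monomial. We apply Proposition \ref{integral} on both sides, with one and the same finite set of $\dd^\circ$. We take the finite sets of $d$ large enough to include every term of the sums below that contributes to the chosen monomial. Then we take $N$ large and divisible.

The factors of $\Delta c_\dd$ that do not involve the vertex $i$ are the same for $X$ and $X'$. For $X$, the remaining factors are
\begin{equation}\label{locint}
\frac1{k!}\,\frac{\prod_{a\ne b}(1-x_a/x_b)\prod_{a,b}(1-\hbar x_a/x_b)}{\prod_{a,b}(1-hy_b/x_a)(1-hx_a/y_b)}\cdot
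\frac{\prod_{a,b}t^{(d_a-\delta_b)/2}\{x_a/(hy_b)\}_{d_a-\delta_b}}{\prod_{a,b}\{x_a/x_b\}_{d_a-d_b}} .
\end{equation}
By \eqref{split}, each coefficient of their $q$-expansion is a Laurent polynomial divided by the first denominator in \eqref{locint}. This Laurent polynomial vanishes whenever $x_a=x_b$ with $a\neq b$.

Fix generic $x^\circ$, and integrate over $x_1,\dots,x_k$. We contract the contours if $\theta_i>0$ and expand them if $\theta_i<0$. The factor $\prod_ax_a^{N\theta_i}$ removes the pole at $0$, respectively at $\infty$. The other poles that we cross are simple and lie at $x_a=h^{\pm1}y_b$. The residue vanishes if two of the $x_a$ coincide. So the integral is a sum over the subsets $S\subset\{1,\dots,n\}$ of size $k$, with $x=h^{\pm1}y_S$. The $k!$ orderings of $S$ cancel the factor $1/k!$.

Index the $x_a$ by $a\in S$. The residue at $S$ vanishes unless $\pm(d_a-\delta_a)\ge0$ for all $a\in S$, because $\{1\}_m=0$ for $m<0$. Write $d=\delta_S\pm\tilde d$ with $\tilde d\in\N^S$, and use \eqref{brace} to separate $\delta$ from $\tilde d$. After summing over $d$ with the weight $z_i^{|d|}$, we obtain
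\begin{equation}\label{res}
\sum_{|S|=k}\Omega_S\ z_i^{|\delta_S|}\ (g\,\cL_\theta^N)\big|_{x=h^{\pm1}y_S}\ \big\langle\tau[V]\big\rangle^\zeta_{A|B}.
\end{equation}
Here $A=\big((y_aq^{\delta_a})^{\pm1}\big)_{a\in S}$, $B=\big((y_bq^{\delta_b})^{\mp1}\big)_{b\notin S}$ and $\zeta=t^{n/2}z_i^{\pm1}$. The prefactor is
$$
\Omega_S=\prod_{a\in S,\ b\notin S}\frac{t^{m/2}\{u\}_m}{(1-u^{-1})(1-\hbar u)},\qquad u=(y_a/y_b)^{\pm1},\quad m=\pm(\delta_a-\delta_b).
$$

For $X'$ the same computation applies, with the opposite sign, with $z_i'=z_i^{-1}$, and with the complement $S^c$ in place of $S$. We compare the result with \eqref{res} term by term.
\begin{itemize}
\item The factor $\Omega_S$ and the variable $\zeta$ are unchanged, and $A$ and $B$ are exchanged.
\item The values of $g\,\cL_\theta^N$ agree, because $V_i=h^{\pm1}y_S$ and $V_i'=h^{\mp1}y_{S^c}$ satisfy \eqref{dict}.
\item The monomials in $z$ agree, because $(z')^{\dd^\circ}(z_i')^{|\delta_{S^c}|}=z^{\dd^\circ}z_i^{|\delta|-|\delta_{S^c}|}=z^{\dd^\circ}z_i^{|\delta_S|}$.
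\item The brackets are related by Lemma \ref{local}, in which $E=\sum_by_bq^{\delta_b}$ is the fiber of $E_i$ at $0$. The lemma may be specialized to these $A$ and $B$ because the $y_b$ are distinct monomials.
\end{itemize}
Now integrate over $x^\circ$ and sum over $\dd^\circ$. We find that the two sides of the theorem have the same pairing with $g\otimes\cL_\theta^N$ modulo $q^K$.

One value of $N$ serves for all $g$ in a finite spanning set of $K_\bT(X)_{loc}$. The pairing is nondegenerate and $\cL_\theta$ is invertible, so the two sides agree modulo $q^K$. Since $K$ was arbitrary, the theorem is proved. \qed

\section{Varieties of Positive Dimension}

\subsection{}
We say that vertices $1,\dots,n-1$ form a \emph{leg} at a vertex $n$ if they are unframed, and the only edges meeting them are single edges between $j$ and $j+1$ for $1\le j<n$. After twisting by characters, we may assume that $m_e=1$ on these edges. We call the leg a \emph{flag leg} if $\sv_j=j$ for $1\le j\le n$.

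Introduce variables $\zeta_1,\dots,\zeta_n$ with $z_j=\zeta_j/\zeta_{j+1}$ for $j<n$. With $\sfp_0=1$, the operator $\sfp_a\sfp_{a-1}^{-1}$ multiplies $\zeta_a$ by $q$. We obtain commuting Macdonald operators
$$
T_r=h^{-r(n-r)}\sum_{|J|=r}\ \prod_{a\in J,\,b\notin J}\frac{\hbar\zeta_a-\zeta_b}{\zeta_a-\zeta_b}\ \prod_{a\in J}\sfp_a\sfp_{a-1}^{-1},\qquad 1\le r\le n .
$$

\begin{Theorem}\label{leg}
Let $X$ be a quiver variety with a flag leg, of any dimension and with any generic stability condition. For every descendant $\tau$ that does not involve $V_1,\dots,V_{n-1}$,
$$
T_r\,\bV_X^{(\tau)}=\bV_X^{(\tau\,\wedge^rV_n)} .
$$
\end{Theorem}

\begin{proof}
Let $Y$ be the cotangent bundle of the full flag variety. It is given by the leg alone, with positive stability and with $V_n$ as the framing, and $\sfp_n$ acts on its vertex as the scalar $\det V_n$. We use the known equation
\begin{equation}\label{flag}
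T_r\bV_Y=e_r[V_n]\,\bV_Y,
\end{equation}
see Theorem 2.6 of \cite{Kor} and also \cite{NSh}. For $n=2$ it is the difference equation of ${}_2\phi_1(\hbar,\hbar u;qu;q,tz)$, with $u$ the ratio of the framing weights. We show that every homogeneous relation among the descendant vertices of $Y$ also holds on $X$.

Let $\Lambda_n$ be the graded polynomial ring over $\mathbb F=\mathbb Q(h,q^{1/2})$ in the $p_r[V_j]$ with $1\le j\le n$. Put $\ell_a=V_a-h^{-1}V_{a-1}$, with $V_0=0$. The $p_r[\ell_a]$ also generate $\Lambda_n$ freely.

On the leg $\kappa_j=0$, so reflections there preserve $\sv$ and have $\gamma=1$. Reflect $X$ at $a-1,a-2,\dots,1$. On the resulting variety $V_1$ has rank one, so $e_k[V_1]g$ vanishes for $k\ge2$ and $g\in\Lambda_n$. Reflect back using Theorem \ref{refl}. We find that
\begin{equation}\label{null}
\sigma=\sR_{a-1}(\zeta_a/\zeta_{a-1})\cdots\sR_1(\zeta_a/\zeta_1)\,\big(e_k[V_1]\,g\big)
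\end{equation}
satisfies $\bV_X^{(\sigma\tau)}=0$. In the same way $\bV_Y^{(\sigma)}=0$.

The operator in \eqref{null} preserves degree and is regular at $z=0$. There it is the composite of the substitutions $V_j\mapsto V_j+h^{-1}\xi_j$. This is a ring automorphism taking $V_1$ to $h^{1-a}\ell_a$. So the values of the elements \eqref{null} at $z=0$ span the ideal generated by the $e_k[\ell_a]$ with $k\ge2$.

By Nakayama's lemma, each graded piece of $\Lambda_n\otimes\mathbb F(z)$ is therefore spanned by elements \eqref{null} together with monomials in the $p_1[\ell_a]$. The vertices of $Y$ with these monomials as descendants are linearly independent over $\mathbb F(z)$. Indeed, at a fixed point their constant terms are distinct monomials in the framing weights, up to powers of $h$. Hence a homogeneous $\sigma\in\Lambda_n\otimes\mathbb F(z)$ with $\bV_Y^{(\sigma)}=0$ is a combination of elements \eqref{null}, and so $\bV_X^{(\sigma\tau)}=0$.

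Applying $\sfp_1\cdots\sfp_n$ to \eqref{flag} clears the inverse determinants and gives such a homogeneous relation. Transfer it to $X$, and apply $(\sfp_1\cdots\sfp_n)^{-1}$.
\end{proof}

\begin{Note}
Suppose more generally that the steps $\sv_j-\sv_{j-1}$ along a leg are all $0$ or $1$. A reflection on the leg exchanges two neighboring steps, and does not change the descendants of the other vertices. So we can move all zero steps to the free end, which leaves a flag leg.

By Theorem \ref{refl}, this multiplies the vertex functions by an explicit product $\Gamma$ of factors $\gamma_{\pm1}$. Theorem \ref{leg} then holds for the Macdonald operators in the reflected variables, conjugated by $\Gamma$. The conjugated operators still have rational coefficients.

Every column of $X_\lambda$ has such a leg on the side away from the framing, and this is the situation of Theorem 3 of \cite{DS}. The operators for different columns need not commute, as columns $0$ and $1$ of $\lambda=(2,2)$ show. For a mixed descendant one applies first the operators of the columns nearer to the framing, as in the theory of Macdonald processes \cite{BCGS}.
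\end{Note}

\subsection{}
Let $X$ be any quiver variety, and let $p$ be an isolated point of $X^\bA$. The weight decomposition of the $V_i|_p$ gives a homomorphism $\bA\to G$, by which we twist the action of $\bA$ on $M$ and $\fg$. The fixed parts of $M$ and $\fg$ are the data of a zero-dimensional quiver variety $\widetilde X=\{p\}$. Its vertices are pairs of a vertex of $Q$ and a character of $\bA$.

Choose a generic cocharacter of $\bA$. Let $\mathcal P$ be the part of $M-\fg-\hbar^{-1}\fg$ on which it has positive weight. This is a descendant on $\widetilde X$. Specialize the K\"ahler parameters of $\widetilde X$ by $\tilde z^{\tilde d}=z^d\,t^{\deg\mathcal P/2}$, where $d$ is the image of $\tilde d$ in $\Z^I$.

\begin{Corollary}
Expand in the characters of $\bA$ of positive weight. Then
$$
\bV_X^{(\tau)}(z)\big|_p=\Pi\big[-\hbar\mathcal P|_p\big]\ \bV_{\widetilde X}(\tilde z)\ \hV_{\widetilde X}^{(\tau\,\Pi[\hbar\mathcal P])}(\tilde z).
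$$
Thus each coefficient of this expansion is $\bV_{\widetilde X}(\tilde z)$ times a rational function of $z$ that is computed by Theorem \ref{main}.
\end{Corollary}

\begin{proof}
The $\bA$-fixed quasimaps with value $p$ at $\infty$ are the quasimaps to $\widetilde X$, with their own obstruction theory, see Section 7.3 of \cite{Ok}. The moving part of $M-\fg-\hbar^{-1}\fg$ is $\mathcal P+\hbar^{-1}\mathcal P^*$. By \eqref{expand}, it contributes
$$
t^{\deg\mathcal P/2}\,\Pi\big[\hbar(\mathcal P|_0-\mathcal P|_p)\big]
$$
to the localization formula. Each coefficient of $\Pi[\hbar\mathcal P]$ is a descendant on $\widetilde X$.
\end{proof}

This applies in particular to all fixed points of Hilbert schemes of points in the plane, of instanton moduli spaces, and of quiver varieties of finite or affine type $A$.

\end{document}
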